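# The finite-key cost of a time-varying channel in satellite quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A satellite quantum key distribution (SatQKD) link changes throughout each overpass. Pooling its n detections loses a fixed fraction of the key, while dividing them into segments multiplies the finite-size penalty. We determine the unavoidable cost of this variation for efficient decoy-state BB84 under coherent attacks. A bias-corrected key length, which needs no channel model, reaches the time-integrated asymptotic value from one pass with a single penalty of order √n. For K time bins with √n ≪ K ≪ n, the optimal privacy amplification cost is asymptotically ½ log₂[1/(1−p_X²)] bits per bin, where p_X is the key-basis probability. A matching converse holds whichever security proof is used. For p_X = 0.9 the cost is 1.2 bits per bin, whereas pulse-by-pulse entropy accumulation loses at least 40.5 log₂(n/K) − O(1) bits per bin. For error profiles with Hölder exponent β, the optimal loss is of order √n + n^{1/(2β+1)}.

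## I. Introduction

Quantum networks promise secure communication over global distances [1]. Satellites avoid the exponential loss of optical fibre, and downlink key distribution has been demonstrated in orbit [2]. A low orbit, however, offers only a few minutes of contact, during which loss and error rate change continually.

Sidhu *et al.* [3] quantified the resulting finite-key effects. They pool the counts from a transmission window, apply the decoy-state bound of Lim *et al.* [4] with Chernoff corrections, and optimise the window using a channel model. They contrast this with the time integral of the instantaneous asymptotic rate, which they associate with collecting similar segments over many passes.

Later work has sharpened the tail bounds and decoy estimates [5,6] and made them robust to a mispredicted loss [7]. These analyses still use counts summed over the block. Processing segments separately retains time resolution, but repeats the statistical penalty [8,9]. Quantum probability estimation [10] and marginal-constrained entropy accumulation [11] let a tradeoff function change from pulse to pulse, so they can follow a well-predicted channel. To our knowledge, the least possible cost of an *unknown* channel profile has not been determined.

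Here we find this cost and give a key length that attains it. We build on phase-error correction [12], its formulation as universal compression [13], Miller's bias correction for entropy estimates [14], and the theory of coding redundancy [15,16]. Three ingredients are new. The bias correction is shown to be secure against adversarial error patterns. Rounds discarded at sifting are used as virtual side information. A coherent attack then shows that the resulting constant is optimal.

Section II gives the system model and Section III compares ways of processing a pass. Section IV states the results and Section V discusses their scope. Proofs are in the Methods.

## II. System Model

Logarithms are natural unless marked otherwise, so one bit has length ln 2. We write $h$ for the binary entropy and $D$ for the binary relative entropy.

Alice sends $N$ phase-randomised coherent pulses with intensities $\mu_1>\mu_2>\mu_3=0$, chosen with probabilities $p_k$. A pulse contains $j$ photons with probability $\tau_j=\sum_kp_ke^{-\mu_k}\mu_k^j/j!$. Each party chooses the $\mathsf X$ basis with probability $p_{\mathsf X}\in(0,1)$. As in Ref. [4], Bob measures each pulse separately, his no-click operator is the same in both bases, and double clicks are assigned a random bit.

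After the last pulse, the parties announce the detection times, bases and intensities. Detected $\mathsf{XX}$ rounds form the raw key. Detected $\mathsf{ZZ}$ rounds are tests, and their outcomes are announced. All other outcomes are discarded unannounced. Set

$$r=p_{\mathsf X}^2,\qquad \gamma=(1-p_{\mathsf X})^2 .$$

The *symbol* $o_i$ of the $i$th detection consists of its intensity and its category: key, discarded, correct test or erroneous test.

Each detection also has a hidden *type*, which Eve may control. Type $0$ is a vacuum emission. Types $+$ and $-$ are single photons without and with a $\mathsf Z$-basis error. The type of a multiphoton round is its photon number together with its category.

Methods A shows that, given the detection times and types, the symbols are independent with the following laws:

- The intensity is $\mu_k$ with probability $p_ke^{-\mu_k}\mu_k^j/(j!\tau_j)$, independently of the category.
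- A round of type $0$, $+$ or $-$ is a key round with probability $r$ and a test with probability $\gamma$.
- A test of type $0$, $+$ or $-$ is erroneous with probability $\frac12$, $0$ or $1$ respectively.

A *decoy estimator* is a triple of functions $u_0\ge0$, $u_+$, $u_-$ of the symbol such that, for every type $t$,

$$\mathbb E[u_0|t]\le 1_{t=0},\qquad \mathbb E[u_+|t]\le1_{t=+},\qquad \mathbb E[u_-|t]\ge1_{t=-},\tag{1}$$

with equality when $t=\pm$. Our results hold for any such triple. The estimates used in Refs. [3,4] correspond to

$$u_0=\tau_0I_3,\qquad u_-=\frac{\tau_1 1_{\rm err}(I_2-I_3)}{\gamma\mu_2},\qquad u_++u_-=\tau_1\frac{\mu_1^2(I_2-I_3)-\mu_2^2(I_1-I_3)}{\mu_1\mu_2(\mu_1-\mu_2)} .$$

Here $I_k$ equals $e^{\mu_k}/p_k$ at intensity $\mu_k$ and zero otherwise, and $1_{\rm err}$ indicates an erroneous test. Equation (1) follows from $\mathbb E[I_k|j]=\mu_k^j/(j!\tau_j)$.

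For a distribution $p$ of symbols, write $u_t(p)=\langle u_t\rangle_p$. The estimated single-photon fraction is $y(p)=u_+(p)+u_-(p)$, and the estimated phase error rate is $q(p)=u_-(p)/y(p)$. The asymptotic key per detection, before reconciliation, is

$$g(p)=r\big[u_0(p)\ln2+y(\ln2-h(q))\big].\tag{2}$$

Fix $0<\delta\le1/16$ and define the convex working region

$$\mathcal D_\delta=\{p:\ y\ge\delta,\ \ \delta\le q\le\tfrac12-\delta\}.$$

An *honest pass* has $n$ detections whose symbols, given the detection times, are independent with laws $p^{(i)}\in\mathcal D_{2\delta}$. We call $q_i=q(p^{(i)})$ its error profile and put $y_i=y(p^{(i)})$. Honest passes are used only to assess performance; security never assumes one.

Constants $c,C>0$ may change between occurrences. They depend only on the protocol parameters, the estimator and $\delta$. Asymptotic notation may also depend on the secrecy parameter $\epsilon_{\rm s}$ and the class of profiles.

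## III. SatQKD Operations

The integrated asymptotic key of a pass, before reconciliation, is

$$G=\sum_{i=1}^n g(p^{(i)}).$$

Pooling replaces the laws $p^{(i)}$ by their mean $\bar p$. With $\bar q=q(\bar p)$, substitution in Eq. (2) gives

$$G-ng(\bar p)=r\sum_iy_i\,D(q_i\Vert\bar q).\tag{3}$$

For a fixed non-constant profile this gap is linear in $n$, so better tail bounds cannot remove it. Processing $K$ equal segments separately reduces the gap, but the segments' statistical corrections add up to order $\sqrt{nK}$. For a linearly drifting profile the combined loss has order $n/K^2+\sqrt{nK}$, which is at least of order $n^{3/5}$.

To compare all methods, define a *key rule* as any choice of a length $\ell_0$ and a hash function from the announcements and public randomness. The rule is secure if hashing Alice's raw key to $\max\{0,\lfloor\ell_0/\ln2\rfloor\}$ bits is $\epsilon_{\rm s}$-secret under every attack. Secrecy means trace distance from an ideal key of the same length, averaged over the announcements. Reconciliation is charged separately, as in Ref. [3].

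For a class $\mathcal C$ of honest passes, the *optimal loss* $\Lambda(\mathcal C)$ is the infimum of all $x$ for which some secure rule satisfies

$$\Pr[\ell_0\ge G-x]\ge0.9\quad\text{on every pass in }\mathcal C.$$

## IV. Finite Key Length Analysis

We divide the detections into bins, score each bin, and hash the raw key once. Define

$$\sigma_0=\ln2,\qquad \sigma_+=\ln[2(1-q)],\qquad \sigma_-=\ln(2q),$$

and the following functions of the symbol:

$$w=r\sum_{t=0,\pm}\sigma_tu_t,\qquad \zeta=(1-q)u_--qu_+ .$$

Let $\bar w_t$ be the mean of $w$ in a key round of type $t$, which is fixed by the laws in Section II. With $q=q(p)$ and $y=y(p)$, set

$$b(p)=\frac{r\langle\zeta^2\rangle_p}{2yq(1-q)},\qquad V(p)=\langle w^2\rangle_p+r\sum_{t=0,\pm}u_t(p)\,\sigma_t(\sigma_t-2\bar w_t).\tag{4}$$

These are a bias term and a variance term. For a parameter $0<s\le\frac12$, a bin of $m$ detections with empirical distribution $\hat p$ receives the score

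$$F=\begin{cases}mg(\hat p)-b(\hat p)-\frac s2mV(\hat p),&\hat p\in\mathcal D_\delta,\\ -2m,&\text{otherwise.}\end{cases}\tag{5}$$

We compare this score with a hidden quantity. Let $n_\pm$ count the rounds of type $\pm$ in the bin, and let $n'_\pm$ count those that are not key rounds. Let $\nu$ count the key rounds of types $0,\pm$. Define

$$S=\nu\ln2-L(n_+,n_-)+L(n_+',n_-'),\qquad L(x,z)=\ln\frac{(x+z+1)!}{x!\,z!},\tag{6}$$

$$\kappa(m,s)=\sup_{t_1,\dots,t_m}\frac1s\ln\mathbb E\big[e^{s(F-S)}\,\big|\,t_1,\dots,t_m\big].\tag{7}$$

The number $\kappa$ is a classical quantity, independent of the channel. It can be computed by a finite maximisation (Methods B), and any upper bound may be used in its place.

**Theorem 1 (security).** *Choose $s$ and $K$ disjoint bins, of sizes $m_l\geq1$, as functions of the detection times. Put*

$$\ell_0=\sum_{l=1}^K\big[F_l-\kappa(m_l,s)\big]-\frac1s\ln\frac1{\epsilon_{\rm s}}.\tag{8}$$

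*Suppose reconciliation and verification use a prefix-free transcript of length $\lambda$, not counting independent public seeds. Then 2-universal hashing to $\max\{0,\lfloor(\ell_0-\lambda)/\ln2\rfloor\}$ bits is $\epsilon_{\rm s}$-secret against coherent attacks.*

*The bins and $s$ may also be selected from a fixed list after seeing all announcements. In that case, entry $a$ uses $\omega_a\epsilon_{\rm s}$ in place of $\epsilon_{\rm s}$, where $\sum_a\omega_a\le1$.*

A verification tag of $\lceil\log_2(1/\epsilon_{\rm c})\rceil$ bits gives $\epsilon_{\rm c}$-correctness as usual. The bins need not cover the pass, so the list may include different transmission windows.

The main technical step is the following bound.

**Lemma 1.** *For all $m\ge1$ and $0<s\le\frac12$,*

$$\kappa(m,s)\le\frac12\ln\frac1{1-r}+C(1+sm)(m^{-1/2}+s).$$

The constant contains $1-r$ rather than the test probability $\gamma$. Discarded outcomes are never used, so those rounds could have been measured in the $\mathsf Z$ basis. They help to compress the phase errors even though they contribute nothing to parameter estimation.

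### A. Key length from a single overpass

**Theorem 2.** *Let the bins partition an honest pass. Let $\bar p_l$ be the mean symbol law in bin $l$, and let $d_l$ be the difference between the largest and smallest $q_i$ in that bin. Then $\operatorname{Var}\ell_0\le Cn$ and*

$$\begin{aligned}\mathbb E\ell_0\ge{}&G-\frac1s\ln\frac1{\epsilon_{\rm s}}-\frac s2\sum_lm_lV(\bar p_l)-\frac K2\ln\frac1{1-r}\\&-C\sum_l\Big[m_ld_l^2+(1+sm_l)(m_l^{-1/2}+s)\Big].\end{aligned}\tag{9}$$

Only the error profile needs to be regular. The loss and background may otherwise vary freely within the working region.

Take bins whose sizes differ by at most one, and $s$ of order $n^{-1/2}$. The remainder is then

$$\sum_l(1+sm_l)(m_l^{-1/2}+s)=O\big(K\sqrt{K/n}+\sqrt K\big).\tag{10}$$

For a profile that is Lipschitz in $i/n$, choose $K=\lceil n^{1/3}\rceil$. If $V_*>0$ bounds the pass average of $V(\bar p_l)$, then $s=\sqrt{2\ln(1/\epsilon_{\rm s})/(nV_*)}$ gives

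$$\mathbb E\ell_0\ge G-\sqrt{2nV_*\ln(1/\epsilon_{\rm s})}-O(n^{1/3}).\tag{11}$$

One pass therefore recovers the linear gap in Eq. (3). It pays the same square-root term that Eq. (9) assigns to a stationary channel with $V=V_*$.

For any profile of bounded total variation, $K=\lceil\sqrt n\rceil$ gives $\sum_lm_ld_l^2=O(\sqrt n)$, and hence a loss of $O(\sqrt n)$. This includes every profile that falls towards culmination and rises afterwards.

### B. Optimal cost of channel variation

Let $\mathcal P_K$ be the class of passes whose profile is constant on each of $K$ given consecutive bins of size $m=n/K$. For $0<\beta\le1$ and fixed $A>0$, let $\mathcal S_\beta$ be the class with

$$|q_i-q_{i'}|\le A\,|(i-i')/n|^\beta .$$

**Theorem 3.** *Fix $0<\epsilon_{\rm s}\le0.1$, and let $n\to\infty$ with $N\ge2n/\tau_1$.*

*(i) If $K=o(n)$, then*

$$\Lambda(\mathcal P_K)=\frac K2\Big[\ln\frac1{1-p_{\mathsf X}^2}+o(1)\Big]+O(\sqrt n).$$

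*(ii) For every $\beta$,*

$$\Lambda(\mathcal S_\beta)=\Theta\big(\sqrt n+n^{1/(2\beta+1)}\big).$$

*Equation (8) attains both losses. In (ii), one rule works for all $\beta$ and $A$.*

An unknown profile thus leaves the order of the finite-key penalty unchanged exactly when $\beta\ge\frac12$. The exponent for rougher profiles is familiar from nonparametric coding [17]. It enters here because Eve can prepare a superposition of channel histories.

### C. Comparison with sequential methods

A *sequential score* is a sum $\sum_{i=1}^Nf_i$. Each $f_i$ is a function of the announcement for pulse $i$, chosen using earlier announcements. It must satisfy the min-tradeoff condition: under every single-pulse attack, its mean is at most the entropy of that pulse's raw key given Eve and the announcement. The adaptive methods of Refs. [10,11], applied pulse by pulse, certify scores of this form.

**Theorem 4.** *Let $N\ge2n/\tau_1$. For every sequential score there is a channel, delivering a pass in $\mathcal P_K$ with probability $1-e^{-\Omega(n)}$, on which*

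$$\mathbb E\sum_if_i\le G-\frac r{2\gamma}K\,[\ln m-O(1)].$$

The ratio of this loss to the optimum diverges whenever $K\ge\sqrt n$ and $m\to\infty$. Table I summarises the comparison.

| Method | Cost per bin of $m$ detections | In bits, at $p_{\mathsf X}=0.9$ |
|---|---|---|
| Separate segments | order $\sqrt m$ | order $\sqrt m$ |
| Any sequential score | at least $\frac r{2\gamma}\ln m-O(1)$ | at least $40.5\log_2m-O(1)$ |
| Equation (8) | $\frac12\ln\frac1{1-r}+o(1)$ | $1.20+o(1)$ |
| Any secure rule | at least $\frac12\ln\frac1{1-r}-o(1)$ | at least $1.20-o(1)$ |

**Table I.** Worst-case privacy amplification cost per bin for $\sqrt n\ll K\ll n$.

## V. Conclusions and discussions

Time resolution need not multiply the finite-key penalty of a satellite link. For smooth profiles, one overpass gives the integrated asymptotic key up to a single square-root term. For rapidly changing profiles, each bin costs a constant number of bits, and we have determined that constant. The hardware and the quantum stage of the protocol are unchanged.

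Theorem 1 holds at every block size, but the performance statements are asymptotic. We have not evaluated $C$ or $\kappa$ numerically, and the expansion requires many test events per bin. We therefore claim no numerical gain at the mission parameters of Ref. [3], and no improvement over Refs. [5–7] for small stationary blocks. The coefficient of $\sqrt n$ is not shown to be optimal.

The converse is a worst-case statement, proved with channels that block multiphoton pulses. It does not imply that a given decoy estimate is tight on every channel. Our optimality results also exclude reconciliation, whose actual cost is subtracted in Theorem 1. Natural next steps are efficient numerical bounds on $\kappa$, and fading so fast that each bin holds only a few detections.

## VI. Methods

### A. Security against coherent attacks

We use the optimised sandwiched conditional Rényi entropies $H_\alpha$, with $\alpha=1/(1-s)$ and $\alpha'=1/(1+s)$. As is customary, quantum registers are taken to be finite dimensional; no bound depends on their dimensions. We need two published results.

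*Uncertainty relation* [18]. If $X$ and $Z$ are conjugate measurements on $\nu$ qubits, then

$$H_\alpha(X|E)+H_{\alpha'}(Z|B)\ge\nu\ln2 .$$

*Hashing* [19]. Hash a classical–quantum state $\rho_{XE}$ to length $\ell$, using a family with collision probability $e^{-\ell}$. The average trace distance from ideal is at most

$$e^{s\ell}\big\|\varsigma^{-s/2}\rho_{XE}\,\varsigma^{-s/2}\big\|_\alpha$$

for any state $\varsigma$ on $E$ whose support contains that of $\rho_E$. The smallest value of the norm is $e^{-sH_\alpha(X|E)}$. By homogeneity, the bound also applies to subnormalised states.

**Virtual experiment.** Phase randomisation lets Alice choose the photon number first and the intensity afterwards. For a single photon she sends half of a Bell pair and delays measuring the other half. For a vacuum emission she keeps a qubit in the $\mathsf Z$ eigenstate $|0\rangle$ for use in a key round, and otherwise uses a fresh random bit. Bob first applies his basis-independent detection filter.

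Both parties measure the discarded single-photon rounds in $\mathsf Z$, while still announcing their originally drawn bases. This leaves the joint state of the raw keys, the announcements and Eve unchanged.

Let $\Omega$ contain the announcements, the photon numbers, and the $\mathsf Z$ errors of all single-photon rounds that are not key rounds. We give $\Omega$ to Eve. Let $\varphi$ be the error string that would result from measuring the binned single-photon key rounds in $\mathsf Z$.

In the experiment that produces $(\Omega,\varphi)$, every detected single-photon round is measured in $\mathsf Z$. The detection times and types are therefore generated without using three sets of variables: the intensities given the photon numbers, the bases of rounds with $j\le1$, and Alice's vacuum bits. These can be drawn afterwards and independently. This gives the symbol laws of Section II.

**Entropy bound.** Fix $\Omega$, and let $P$ be the conditional law of $\varphi$. Define

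$$Q(\varphi)=\prod_l\exp\big[-L(n_+,n_-)+L(n_+',n_-')\big]_l .$$

This is a probability distribution, because $e^{-L(x,z)}=\int_0^1(1-\theta)^x\theta^z\,d\theta$. Hölder's inequality gives

$$e^{sH_{\alpha'}(\varphi)}=\Big(\sum_\varphi P(\varphi)^{1/(1+s)}\Big)^{1+s}\le\sum_\varphi P(\varphi)Q(\varphi)^{-s}.$$

Apply the uncertainty relation to the binned vacuum and single-photon key qubits. The vacuum qubits have fixed $\mathsf Z$ values, so data processing gives $H_{\alpha'}(Z|B)\le H_{\alpha'}(\varphi)$. Including the other classical raw-key bits cannot lower $H_\alpha(X|E)$. Hence

$$e^{-sH_\alpha(X|E)}\le\mathbb E\big[e^{-s\sum_lS_l}\,\big|\,\Omega\big].\tag{12}$$

**Reconciliation and hashing.** Fix the reconciliation and verification seeds. Write $\rho_{XE}=\sum_M\rho^M_{XE}$, where $M$ is the transcript. Take the optimal $\varsigma$ and put $Y_M=\varsigma^{-s/2}\rho_{XE}^M\varsigma^{-s/2}$. The conditional secrecy error is at most

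$$\sum_Me^{s(\ell_0-\lambda(M))}\|Y_M\|_\alpha\le e^{s\ell_0}\Big(\sum_Me^{-\lambda(M)}\Big)^s\Big(\sum_M\operatorname{tr}Y_M^\alpha\Big)^{1/\alpha}\le e^{s[\ell_0-H_\alpha(X|E)]}.$$

The first step is Hölder's inequality. The second uses Kraft's inequality and $\sum_M\operatorname{tr}Y_M^\alpha\le\operatorname{tr}(\sum_MY_M)^\alpha$, which holds for positive operators.

Averaging over $\Omega$ and using Eq. (12), the total error is at most

$$\mathbb E\,e^{s(\ell_0-\sum_lS_l)}=\epsilon_{\rm s}\,\mathbb E\prod_le^{s[F_l-S_l-\kappa(m_l,s)]}\le\epsilon_{\rm s}.$$

The last step uses Eq. (7) and the independence of the bins given the detection times and types.

For a list, the selected entry is a function of $\Omega$. The conditional error is therefore bounded by the sum of the bounds for all entries, whose mean is at most $\sum_a\omega_a\epsilon_{\rm s}$. This proves Theorem 1. ∎

### B. The cost of one bin

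We prove Lemma 1. Since $|F-S|\le Cm$, the cases $m<m_0$ and $s>s_0$ are covered by enlarging $C$. We may therefore take $m$ large and $s$ small.

**Notation.** Fix the types, and let $f_0,f_+,f_-$ be the fractions of types $0,+,-$. Write $\bar p=\mathbb E\hat p$, $\bar u_t=u_t(\bar p)$, $\bar y=y(\bar p)$, $\bar q=q(\bar p)$, and

$$\rho=\sum_{t=0,\pm}|\bar u_t-f_t| .$$

Each bias in Eq. (1) has a fixed sign. Thus $\rho$ is also the average, over rounds, of the total absolute bias.

Let $\Delta$ be the vector of deviations from their means of $\hat p$ and of the fractions of non-key rounds of types $0,\pm$. It is an average of $m$ independent, bounded, centred vectors. Hoeffding's inequality gives

$$\Pr[|\Delta|>x]\le Ce^{-cmx^2}.\tag{13}$$

Put $\mathcal H(x,z)=(x+z)\,h\big(z/(x+z)\big)$, and

$$g_*=r\big[(f_0+f_++f_-)\ln2-\mathcal H(f_+,f_-)\big].$$

The standard bounds on binomial coefficients give $0\le L(x,z)-\mathcal H(x,z)\le\ln(x+z+1)$. In particular $S\ge-2m\ln2$.

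Suppose $\bar p\in\mathcal D_{\delta/2}$. Gibbs' inequality gives $g_*\ge r\sum_t\sigma_t(\bar q)f_t$, while $g(\bar p)=r\sum_t\sigma_t(\bar q)\bar u_t$. On this region $\sigma_0,\sigma_+\ge c$ and $\sigma_-\le-c$. Equation (1) therefore implies

$$g(\bar p)-g_*\le-c\rho.\tag{14}$$

**Case 1: $\bar p\notin\mathcal D_{\delta/2}$ or $\rho>\delta^2/8$.** We claim that $F-S\le-cm$ whenever $|\Delta|$ is below a small constant $x_0$.

If $\hat p\notin\mathcal D_\delta$, then $F-S\le-2m(1-\ln2)$. For small $x_0$ this covers the case $\bar p\notin\mathcal D_{\delta/2}$. In the remaining case, uniform continuity of $g$ and $\mathcal H$ makes $(F-S)/m$ arbitrarily close to $g(\bar p)-g_*$ when $x_0$, $s$ and $1/m$ are small. The claim then follows from Eq. (14).

By Eq. (13),

$$\mathbb Ee^{s(F-S)}\le e^{-csm}\big[1+Ce^{-cm}(e^{Csm}-1)\big].$$

Since $e^x-1\le xe^x$, the right side is at most one for large $m$ and small $s$.

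**Case 2: $\bar p\in\mathcal D_{\delta/2}$ and $\rho\le\delta^2/8$.** Now $f_\pm\ge\delta^2/8$. Choose $x_0$ so that $|\Delta|\le x_0$ implies $\hat p\in\mathcal D_{\delta/4}$ and $n'_\pm\ge cm$.

On this event, define $W$ as $F-S$ with $F$ given by the first line of Eq. (5). Off this event, put $W=F-S$. We have $F-S\le W$, because $g\ge0$ on $\mathcal D_{\delta/4}$ and so the first line exceeds $-2m$.

For $x,z\ge cm$, Stirling's formula gives

$$L(x,z)=\mathcal H(x,z)+\frac12\ln\frac{(x+z)^3}{2\pi xz}+O(1/m).$$

Thus, for $|\Delta|\le x_0$,

$$W=m\Phi(\Delta)+\Psi(\Delta)-\frac s2mV(\hat p)+O(1/m),$$

where

$$m\Phi=mg(\hat p)-\nu\ln2+\mathcal H(n_+,n_-)-\mathcal H(n_+',n_-').$$

The function $\Psi$ consists of $-b(\hat p)$ and the two logarithmic Stirling terms. All of $\Phi$, $\Psi$ and $V$ have uniformly bounded derivatives up to third order. Since $\mathbb En_\pm'=(1-r)n_\pm$,

$$\Phi(0)=g(\bar p)-g_*,\qquad \Psi(0)=-b(\bar p)+\frac12\ln\frac1{1-r}.$$

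Define $Y=m(\nabla\Phi-\frac s2\nabla V)\cdot\Delta$, with gradients at $\Delta=0$, and define $R$ by

$$W=m\Phi(0)+\Psi(0)-\frac s2mV(\bar p)+Y+R .$$

Taylor's theorem gives

$$\begin{aligned}|R|&\le C(1+m|\Delta|^2),\\ R&=\frac m2\Delta^{\mathsf T}\nabla^2\Phi\,\Delta+O\big(m|\Delta|^3+|\Delta|+sm|\Delta|^2+1/m\big).\end{aligned}\tag{15}$$

Both statements also hold for $|\Delta|>x_0$, since every term is then $O(m)$.

*The mean.* At the point $(y(1-q),yq)$, the Hessian form of $-\mathcal H$ in the direction $(x,z)$ is

$$\frac{[(1-q)z-qx]^2}{yq(1-q)}.$$

The term $mg(\hat p)$ therefore contributes to the mean of the quadratic form in Eq. (15) the amount

$$\frac{r\sum_i\operatorname{Var}\zeta(o_i)}{2m\bar y\bar q(1-\bar q)}=b(\bar p)-\frac{r\sum_i[\mathbb E\zeta(o_i)]^2}{2m\bar y\bar q(1-\bar q)},\tag{16}$$

where $\zeta$ is evaluated at $\bar q$. By Eq. (1),

$$\frac1m\sum_i[\mathbb E\zeta(o_i)]^2=f_+\bar q^2+f_-(1-\bar q)^2+O(\rho)=\bar y\bar q(1-\bar q)+O(\rho).$$

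So Eq. (16) equals $b(\bar p)-r/2+O(\rho)$.

The counts $n_\pm'$ are independent binomial variables with variances $r(1-r)mf_\pm$. Put $q_*=f_-/(f_++f_-)$. The term $-\mathcal H(n_+',n_-')$ contributes

$$\frac{r(1-r)\,[f_+q_*^2+f_-(1-q_*)^2]}{2(1-r)(f_++f_-)\,q_*(1-q_*)}=\frac r2 .$$

The two terms $r/2$ cancel, and $b(\bar p)$ cancels against $\Psi(0)$. Equations (13)–(15) yield

$$\mathbb EW\le-c\rho m+\frac12\ln\frac1{1-r}-\frac s2mV(\bar p)+C(\rho+m^{-1/2}+s).\tag{17}$$

*The fluctuations.* Differentiation gives $Y=\sum_i(\xi_i-\mathbb E\xi_i)$, where the $\xi_i$ are independent and bounded:

$$\xi_i=w(o_i)-1_{\{i\text{ is a key round}\}}\,\sigma_{t_i}(q_*)+O(s).$$

Here $w$ is evaluated at $\bar q$, and $\sigma_t=0$ for multiphoton types. Expand the square and use $q_*=\bar q+O(\rho)$ and $f_t=\bar u_t+O(\rho)$. By Eq. (4),

$$\operatorname{Var}Y\le\sum_i\mathbb E\xi_i^2\le m\,[V(\bar p)+C(\rho+s)].$$

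Boundedness of the $\xi_i$ gives

$$\ln\mathbb Ee^{xY}\le\tfrac12x^2\operatorname{Var}Y+Cmx^3\qquad(0\le x\le1).$$

Equations (13) and (15) give $\mathbb Ee^{c|R|}\le C$. Hence, for some $c_1>0$,

$$\ln\mathbb Ee^{x(R-\mathbb ER)}\le Cx^2\qquad(0\le x\le c_1).$$

Apply Hölder's inequality with exponents $1/(1-\eta)$ and $1/\eta$, where $\eta=m^{-1/2}+s/c_1\le\frac12$. This gives

$$\begin{aligned}\frac1s\ln\mathbb Ee^{sW}&\le\mathbb EW+\frac{s\operatorname{Var}Y}{2(1-\eta)}+Cms^2+\frac{Cs}{\eta}\\&\le\mathbb EW+\frac s2mV(\bar p)+C\big(s\rho m+s\sqrt m+s^2m\big).\end{aligned}$$

Now insert Eq. (17). The variance terms cancel, and $-c\rho m$ absorbs $C\rho(1+sm)$ for large $m$ and small $s$. What remains is the bound of Lemma 1. ∎

**Computing $\kappa$.** For $j\ge2$, the intensity law is a mixture of the law for $j=2$ and a point mass at $\mu_1$. The expectation in Eq. (7) is affine in each round's law, so only these two extremes are needed. It also depends only on how many rounds have each type. Thus $\kappa$ is a maximum of polynomially many sums in $m$, each with polynomially many terms.

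### C. Key length on honest passes

Consider one bin of an honest pass. Its mean law $\bar p$ lies in $\mathcal D_{2\delta}$, so $\hat p\in\mathcal D_\delta$ whenever $|\hat p-\bar p|$ is below a fixed constant. Expand $F$ alone as in Eq. (15). It is a constant, plus a centred sum of bounded independent variables, plus a remainder with bounded second moment. Hence $\operatorname{Var}F\le Cm$.

Equation (16) applies with $\mathbb E\zeta(o_i)=y_i(q_i-\bar q)$. Since $\bar q$ is a weighted mean of the $q_i$ in the bin,

$$\mathbb EF\ge mg(\bar p)-\frac s2mV(\bar p)-C\big(d_l^2+m^{-1/2}+s\big).$$

Equation (3), applied to this bin, gives $mg(\bar p)\ge\sum_ig(p^{(i)})-Cmd_l^2$. Summing over the independent bins and using Lemma 1 proves Theorem 2. ∎

We next prove the upper bounds in Theorem 3. Take $s=n^{-1/2}$. Chebyshev's inequality turns Eq. (9) into a statement with probability $0.9$, at a further cost of $O(\sqrt n)$.

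For $\mathcal P_K$ every $d_l$ vanishes, and Eq. (10) is $o(K)$. This gives the upper bound in (i).

For $\mathcal S_\beta$, use the list of nearly equal partitions with $K_a=2^a\lceil\sqrt n\rceil\le n$ bins and weights $\omega_a=2^{-a-1}$, for $a=0,1,\dots$. Select the entry with the largest $\ell_0$. Entry $a$ loses

$$O\big((a+1)\sqrt n+K_a+nK_a^{-2\beta}\big)=O\big(K_a+nK_a^{-2\beta}\big).$$

Some $K_a$ has order $\max\{\sqrt n,\,n^{1/(2\beta+1)}\}$, which gives the upper bound in (ii).

### D. Limits for every key rule

The following is a version of the usual information-spectrum converse for privacy amplification, adapted to phase errors.

**Lemma 2.** *Let $x$ be uniform on $\{0,1\}^\nu$, and let Eve hold $|\psi_x\rangle=\sum_\varphi\sqrt{P(\varphi)}(-1)^{x\cdot\varphi}|\varphi\rangle$. Any function of $x$ with $e^\ell$ possible values has secrecy error at least*

$$\Pr_{\varphi\sim P}\big[\nu\ln2+\ln P(\varphi)\le\ell-3\big]-e^{-3}.$$

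*Proof.* Let $\Pi$ project onto the strings $\varphi$ with $P(\varphi)\le2^{-\nu}e^{\ell-3}$. For each key value $k$, let $\Pi_k$ project onto the span of the vectors $\Pi|\psi_x\rangle$ for which $x$ hashes to $k$. Consider the test $\sum_k|k\rangle\langle k|\otimes\Pi_k$.

The real state passes with probability at least $\langle\psi_x|\Pi|\psi_x\rangle$, which is the probability in the statement. Eve's marginal is diagonal with entries $P(\varphi)$. Also $\Pi_k\le\Pi$ and $\sum_k\operatorname{rank}\Pi_k\le2^\nu$. The ideal state therefore passes with probability at most $e^{-\ell}\cdot2^\nu\cdot2^{-\nu}e^{\ell-3}=e^{-3}$. ∎

**The channels.** Take ideal detectors. A channel in our family forwards the first $n$ single-photon pulses and blocks all other pulses. It applies the Pauli $\mathsf X$ operator to the $i$th forwarded photon with probability $\theta_i\in[\frac18,\frac38]$, independently for each $i$.

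Since $N\ge2n/\tau_1$, there are $n$ such pulses except with probability $e^{-\Omega(n)}$. That event is independent of $\theta$ and of the flips, and it affects none of the estimates below. By Eq. (1), the result is an honest pass with

$$q_i=\theta_i,\qquad G=r\sum_i[\ln2-h(\theta_i)].$$

**The attack.** Choose a prior on $\theta$. Let $P_\theta$ be the law of the flip string $\varphi$, and let $P$ be its average over the prior. Eve prepares $\sum_\varphi\sqrt{P(\varphi)}|\varphi\rangle$ and uses this register to control the flips. The announcements have the same law as if $\theta$ had been drawn from the prior.

After the announcements, Eve measures the part $\varphi'$ belonging to non-key rounds. Her remaining state is that of Lemma 2, with distribution $P(\varphi_{\rm key}|\varphi')$. Put

$$S_*=\nu\ln2+\ln P(\varphi_{\rm key}|\varphi').$$

Averaging Lemma 2 shows that every secure rule, with output length $\ell\ge\ell_0-\ln2$, satisfies

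$$\epsilon_{\rm s}\ge\Pr[S_*\le\ell-3]-e^{-3}-o(1).$$

Suppose the channels in the prior belong to $\mathcal C$. Then, for large $n$,

$$\Pr[S_*\le G-B]\ge\tfrac13\quad\Longrightarrow\quad\Lambda(\mathcal C)\ge B-4.\tag{18}$$

Indeed, a rule with smaller loss would give $\epsilon_{\rm s}\ge\frac13-0.1-e^{-3}-o(1)>0.1$.

For the fixed profile $\theta_i=\frac14$, the variable $S_*$ is a sum of independent, identically distributed terms. It has mean $G$ and variance proportional to $n$. The central limit theorem and Eq. (18) give $\Lambda(\mathcal S_\beta)\ge c\sqrt n$ for every $\beta$.

Now take a prior that is independent and identical across $K$ bins of size $m$. Then

$$S_*=\big[\nu\ln2+\ln P_\theta(\varphi_{\rm key})\big]-\sum_lJ_l,\qquad J_l=\iota_l-\iota_l'.$$

Here $\iota_l=\ln(P_\theta/P)$ is evaluated on the flips of bin $l$, and $\iota_l'$ is the same quantity on its non-key rounds. Given $\theta$, the bracket has mean $G$ and variance at most $Cn$.

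Each $\iota$ satisfies $\Pr[\iota<-x]\le e^{-x}$. For both priors below we will also have $\iota\le C\ln(m+1)$. Consequently $\operatorname{Var}\sum_lJ_l\le CK\ln^2(m+1)\le Cn$. Chebyshev's inequality and Eq. (18) give

$$\Lambda\ge K\,\mathbb EJ_1-C\sqrt n,\qquad \mathbb EJ_1=I(\theta;\varphi_{\rm key}\,|\,\varphi',\text{bases}),\tag{19}$$

where the mutual information refers to one bin.

**Piecewise constant profiles.** Let $\theta$ be constant within each bin and uniform on $[\frac18,\frac38]$. On this interval $|\partial_\theta\ln P_\theta|\le8m$. Integrating over an adjacent interval of length $1/[8(m+1)]$ shows that $\iota\le\ln[2e(m+1)]$.

Let $\mathcal I_k$ be the mutual information between $\theta$ and $k$ flips. The theorem of Clarke and Barron [16], applied to this prior, states that

$$\mathcal I_k=\tfrac12\ln k+\text{const}+o(1).\tag{20}$$

The number $m'$ of non-key rounds is binomial with parameters $m$ and $1-r$. Hence, as $m\to\infty$,

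$$\mathbb EJ_1=\mathcal I_m-\mathbb E\,\mathcal I_{m'}\longrightarrow\frac12\ln\frac1{1-r}.$$

Equation (19) completes the proof of Theorem 3(i).

**Hölder profiles with $\beta<\frac12$.** Take $m=\lceil n^{2\beta/(2\beta+1)}\rceil$ and $K=\lfloor n/m\rfloor$. At position $k$ within a bin, set

$$\theta=\frac14\pm\frac{c_2}{\sqrt m}\min\Big\{\frac km,\,1-\frac km\Big\},\qquad c_2=\min\{A,0.2\}.$$

The signs are independent and uniform across bins, so $\iota\le\ln2$. Leftover rounds have $\theta=\frac14$. These profiles lie in $\mathcal S_\beta$, because

$$|\theta_i-\theta_{i'}|\le c_2m^{-1/2}\min\{1,|i-i'|/m\}\le c_2\,|(i-i')/n|^\beta .$$

The relative entropy between the two sign hypotheses for a bin is at most $10c_2^2$. By Pinsker's inequality, their total variation distance on the non-key rounds is at most $\frac12$. This distance equals $\mathbb E|2v-1|$, where $v$ is the posterior probability of the plus sign given $\varphi'$. Thus $v\in[\frac18,\frac78]$ with probability at least $\frac13$, for every choice of bases.

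For large $m$, with probability at least $\frac12$ the middle half of the bin contains at least $rm/4$ key rounds. In each of these rounds the hypotheses differ by at least $c_2/(2\sqrt m)$. Their Bhattacharyya coefficient on the key rounds is then at most $e^{-cc_2^2}$. Their total variation distance $T$ on the key rounds is therefore at least $1-e^{-cc_2^2}$.

Given $\varphi'$, Pinsker's inequality bounds the information that the key rounds carry about the sign from below by $2v(1-v)T^2$. So $\mathbb EJ_1$ is bounded below by a positive constant. Since $K$ has order $n^{1/(2\beta+1)}\gg\sqrt n$, Eq. (19) completes the proof of Theorem 3(ii). ∎

### E. Limits for sequential scores

Use the piecewise constant channels and uniform prior of Methods D. Consider a pulse sent before the $n$th detection.

The single-pulse attack that forwards only single photons, with purified flip probability $\theta$, leaves raw-key entropy $\tau_1r[\ln2-h(\theta)]$. The mean of $f_i$ is affine in $\theta$ and lies below this convex function on $[0,1]$. It therefore lies below the tangent of the same slope:

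$$\mathbb E[f_i\,|\,\theta,\text{past}]\le\tau_1r\big[\ln2-h(\theta)-D(\theta\Vert\hat\theta_i)\big].$$

Here $\hat\theta_i\in(0,1)$ depends only on earlier announcements. After the $n$th detection all pulses are blocked, so the mean score is at most zero. Summing over pulses shows that the expected loss is at least $r\,\mathbb E\sum D(\theta\Vert\hat\theta)$, where the sum is over detections.

The posterior mean minimises the expected divergence. The $k$th detection of a bin therefore contributes at least $r\,I(\theta;\varphi_k|\text{past})$. The only past data that inform about this bin's $\theta$ are its earlier test outcomes.

Each detection is a test with probability $\gamma$, independently of the past. The chain rule and Eq. (20) give

$$\gamma\sum_{k=1}^mI(\theta;\varphi_k|\text{past})=\mathbb E\,\mathcal I_{m''}=\tfrac12\ln m-O(1),$$

where $m''$ is binomial with parameters $m$ and $\gamma$. The loss averaged over the prior is thus at least $\frac r{2\gamma}K[\ln m-O(1)]$. Some channel in the family loses at least this much, which proves Theorem 4. ∎
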